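\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\Aut{\operatorname{Aut}}
\def\Pic{\operatorname{Pic}}
\def\N{\operatorname{N}}
\def\rank{\operatorname{rank}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\let\epsilon=\varepsilon
\let\phi=\varphi

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Isomorphisms of surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of deciding whether two normal projective surfaces over a
finite field, or over its algebraic closure, are isomorphic. In Section 2 we
give an algorithm. It terminates unconditionally if the Kodaira dimension is
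not $1$, and in all cases if the Tate conjecture holds for elliptic surfaces.
It rests on a theorem, proved in Section 3 without the classification of
surfaces, by which any two polarizations of a smooth surface are joined by a
chain of effectively bounded steps. In Section 4 we show that an unconditional
algorithm for all smooth surfaces with a marked divisor over finite fields
exists if and only if one can decide whether a genus one curve over a global
function field has a rational point. Finally we apply the method to minimal
surfaces over $\overline\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{isomorphism problem} asks for an algorithm that decides whether two
varieties, given by equations, are isomorphic. It is one of the open questions
in Poonen's survey \cite{Po}, where it is stated over $\overline\QQ$. The
present work deals with surfaces, mainly over a finite field or its algebraic
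closure.

An isomorphism, if there is one, is eventually found by search. Moreover, one
can decide whether there is an isomorphism of prescribed degree; see Truong
\cite{Tr} and Yasuda \cite{Ya}. The difficulty is to know when to stop. In
\cite{Ya} the problem is solved over $\overline\QQ$ for projective schemes of
dimension one, for smooth varieties with big canonical or anticanonical
sheaf, and for K3 surfaces with finite automorphism group. For abelian
varieties one can use the algorithms of Grunewald and Segal \cite{GS} on
arithmetic groups. These methods do not cover an arbitrary blow-up of the
plane, or of a K3 or Enriques surface. Such a surface may carry infinitely many
polarizations of the same degree, and its automorphism group need not be
arithmetic. A finite ground field does not bound the degree of an isomorphism
in any obvious way, and we know of no earlier algorithm for these surfaces over
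finite fields.

In Section 2 we solve the problem over finite fields and over $\overline\FF_p$
for all normal projective surfaces of Kodaira dimension different from $1$, and
for all those which satisfy the Tate conjecture (Theorem \ref{main}). The Tate
conjecture is used only to compute a Picard number.

The geometry behind the algorithm is the subject of Section 3, and it is valid
over every perfect field. We show that any two ample classes of bounded size on
a smooth surface are joined by a chain of ample classes in which the size of
the members and the intersection numbers of neighbors are effectively bounded
(Theorem \ref{chain}). The length of the chain is not bounded. Over a finite
field, however, there are only finitely many polarized surfaces of bounded
size, and the isomorphism problem becomes a search in a finite graph.

We do not obtain an unconditional algorithm for elliptic surfaces of Kodaira
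dimension $1$. Section 4 determines exactly what is missing. For surfaces with
a marked divisor over finite fields, such an algorithm exists if and only if
there is one for the existence of rational points on genus one curves over
global function fields (Theorem \ref{genus}). As far as we know, the latter is
available only under a finiteness hypothesis on Tate--Shafarevich groups. In the
same section we treat minimal surfaces and birational equivalence over
$\overline\QQ$.

Two of our tools are borrowed. Viewing the nef cone as a convex subset of
hyperbolic space, with cusps at the isotropic classes, is standard in work on
the cone conjecture, for example in Sterk \cite{St} and Totaro \cite{To}. There
the surface, or a pair supported on it, has numerically trivial canonical
class. We make no such assumption and stay in the part of the nef cone on which
the canonical class is bounded. Passing from neighbor to neighbor until no new
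orbit appears is the principle of Voronoi's algorithm, and of the method of
Borcherds \cite{Bor} and Shimada \cite{Sh} for K3 surfaces.

Section 2 uses Theorem \ref{chain}. The proof of that theorem does not depend
on Section 2.

All ground fields $k$ are perfect. A `surface' is projective and geometrically
integral. The Kodaira dimension of a singular surface is that of a resolution.
For a smooth surface $X$ we let $\N(X)$ denote $\Pic(X)$ modulo numerical
equivalence, $\rho(X)$ its rank, and $K=K_X$ the canonical class. By the Hodge
index theorem $\N(X)$ is a lattice of signature $(1,\rho(X)-1)$.

\section{The isomorphism problem}

A \emph{pair} $(X,Z)$ consists of a smooth surface $X$ and an effective divisor
$Z$ on it, possibly $0$. An isomorphism $(X,Z)\to(Y,W)$ is an isomorphism
$\phi:X\to Y$ over $k$ with $\phi^*W=Z$. The \emph{size} of an ample class
$A\in\N(X)\otimes\QQ$ is the number
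$$
\max\bigl(A^2,\ |K\cdot A|,\ |Z\cdot A|\bigr).
$$
It is preserved by isomorphisms of pairs.

In this section $k$ is a finite field or the algebraic closure of one.

\begin{remark}\label{comp}
Surfaces and divisors are given by homogeneous equations. We use the standard
algorithms for elimination, irreducible components and coherent cohomology. In
particular, we can compute canonical divisors and intersection numbers, and we
can test smoothness and very ampleness. If an object is known to exist and its
defining properties can be tested, then it can be found by running through all
candidates. We refer to this as \emph{search}.

Ampleness of a divisor $D$ on a smooth surface can be tested as well. First one
checks that $D^2>0$. Then one searches simultaneously for a very ample positive
multiple of $D$ and for a curve $R$ with $D\cdot R\le0$. By the
Nakai--Moishezon criterion exactly one of the searches succeeds.
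\end{remark}

\begin{remark}\label{tate}
Let $X$ be a smooth surface. For $k=\FF_q$ let $t(X)$ be the order of the pole
of the zeta function of $X$ at $q^{-1}$. For $k=\overline\FF_p$ choose a model
over some $\FF_q$, and let $t(X)$ be the total order of the poles at the points
$\zeta q^{-1}$, $\zeta$ a root of unity. The number $t(X)$ can be computed by
counting points, since the total degree of the zeta function has an explicit
bound \cite{Bo}. One always has $\rho(X)\le t(X)$, and we say that $X$
\emph{satisfies the Tate conjecture} if equality holds.

The Tate conjecture is birationally invariant, it can be checked after a finite
extension of $k$, and it holds for surfaces dominated by a product of curves
\cite{Ta2}. This covers ruled and quasi-elliptic surfaces. It also holds for
abelian surfaces \cite{Ta1}, for K3 surfaces \cite{MP,KM,IIK}, and for Enriques
and (quasi-)hyperelliptic surfaces, whose geometric Picard number equals $b_2$
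\cite{BM}. Hence it holds whenever the Kodaira dimension is at most $0$.
\end{remark}

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] There is an algorithm which, given two pairs $(X,Z)$, $(Y,W)$ over
$k$ and the number $\rho(X)$, decides whether the pairs are isomorphic.
\item[(b)] There is an algorithm which takes two pairs, or two normal surfaces,
over $k$ and, whenever it terminates, correctly decides whether they are
isomorphic. It terminates if the first surface has Kodaira dimension different
from $1$, or if its minimal resolution satisfies the Tate conjecture.
\end{itemize}
\end{theorem}

\begin{proof}
We prove (a) in Steps 1--4 and (b) in Step 5.
\medskip

\noindent\emph{Step 1.} Every pair $(X,Z)$ over $k$ has the following property:
\begin{itemize}
\item[(F)] for every $c$ the group $\Aut(X,Z)$ has finitely many orbits on the
set of ample classes of size $\le c$ in $\N(X)$.
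\end{itemize}

We may assume that $k$ is finite, because over $\overline\FF_p$ the pair and a
system of generators of $\N(X)$ are defined over a finite subfield. By
Riemann--Roch the ample line bundles $A$ of size $\le c$ have only finitely many
Hilbert polynomials. Now we use the theorem of Matsusaka and Mumford \cite{MM}:
for an ample line bundle $A$ on a smooth surface, in any characteristic, $mA$
is very ample for all $m$ beyond a bound that depends only on the Hilbert
polynomial. So one $m$ serves for all our $A$.

The system $|mA|$ embeds $X$ as a nondegenerate surface of degree $\le m^2c$
into some $\PP^n$, and therefore $n\le m^2c+1$. The images of $X$ and $Z$ have
finitely many possible Hilbert polynomials. Since Hilbert schemes are of finite
type and $k$ is finite, only finitely many pairs of subschemes occur as images
of $(X,Z)$. If $A$ and $A'$ yield the same image, then the two embeddings differ
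by an element $g\in\Aut(X,Z)$, and $g^*A'=A$ in $\N(X)$.
\medskip

\noindent\emph{Step 2.} Let $A$ and $B$ be very ample divisors on $X$ and $Y$,
and let $e\in\ZZ$. We claim that one can decide whether there is an isomorphism
$\phi:(X,Z)\to(Y,W)$ with $A\cdot\phi^*B=e$. This is the bounded problem of
\cite{Tr,Ya}. We include the argument to cover pairs and positive
characteristic.

Embed $X\times Y$ by the Segre product of $|A|$ and $|B|$. An isomorphism
$\phi$ satisfies $A\cdot\phi^*B=e$ if and only if its graph has the Hilbert
polynomial
$$
P(n)=\frac{A^2+B^2+2e}2\,n^2-\frac{K_X\cdot A+K_Y\cdot B}2\,n
+\chi(\mathcal O_X).
$$
By Gotzmann's theorems \cite{Go} we can decide whether $P$ is the Hilbert
polynomial of a subscheme of the ambient space. If so, we can compute $n_0$ such
that these subschemes $\Gamma$ are exactly those defined by the spaces of forms
of degree $n_0$ that have codimension $P(n_0)$ and generate a space of
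codimension $P(n_0+1)$ in the next degree. We take $n_0$ at least as large as
the degrees of the equations of $X\times Y$. Then $\Gamma\subset X\times Y$ is
a linear algebra condition on the space of forms.

Write $Z=\sum_{j>0} jZ_j$ with reduced divisors $Z_j$ without common
components, and similarly $W=\sum_{j>0} jW_j$. A subscheme
$\Gamma\subset X\times Y$ is the graph of an isomorphism of pairs if and only if
\begin{itemize}
\item[(i)] both projections are bijective on $\bar k$-points and injective on
Zariski tangent spaces,
\item[(ii)] the resulting bijection maps $Z_j(\bar k)$ onto $W_j(\bar k)$ for
every $j$.
\end{itemize}
In fact, (i) makes each projection a surjective closed immersion into a reduced
scheme. All these conditions are first order conditions over $\bar k$ on the
coefficients of the forms. If $k=\bar k$, quantifier elimination decides whether
they can be met. If $k$ is finite, we test the finitely many spaces of forms one
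by one.

By the Hodge index theorem $\phi^*B=A$ in $\N(X)$ if and only if
$A^2=B^2=A\cdot\phi^*B$. After multiplying $A$ and $B$ by the same positive
integer we therefore obtain the
\medskip

\noindent\textbf{Claim.} For ample $\QQ$-divisors $A$ on $X$ and $B$ on $Y$ one
can decide whether there is an isomorphism $\phi:(X,Z)\to(Y,W)$ with
$\phi^*B=A$ in $\N(X)\otimes\QQ$.
\medskip

In particular, one can decide whether two ample classes on $X$ lie in the same
orbit of $\Aut(X,Z)$.
\medskip

\noindent\emph{Step 3.} Put $r=\rho(X)$. By search we find divisors
$D_1,\dots,D_r$ on $X$ with $\Delta=|\det(D_i\cdot D_j)|\neq0$. Then the
discriminant of $\N(X)$ has absolute value at most $\Delta$, and
$$
\N(X)\subset\Lambda=\Delta^{-1}(\ZZ D_1+\dots+\ZZ D_r)\subset\Delta^{-1}\N(X).
$$
Let $A$ and $B$ be hyperplane sections of $X$ and $Y$. Choose an integer $d$
that bounds $|K_X^2|$, $|Z^2|$ and the sizes of $A$ and $B$, and let
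$c=c(r,\Delta,d)$ be the constant of Theorem \ref{chain}.

A \emph{neighbor} of an ample class $L\in\Lambda$ is an ample class
$L'\in\Lambda$ of size $\le c$ with $L\cdot L'\le c$. The quadratic form
$$
v\mapsto\frac{2(v\cdot L)^2}{L^2}-v^2
$$
on $\Lambda$ is positive definite, and its value at a neighbor is at most
$2c^2/L^2$. So $L$ has finitely many neighbors, and by Remark \ref{comp} we can
list them.
\medskip

\noindent\emph{Step 4.} We build a list $\mathcal L$, starting from
$\mathcal L=\{A\}$. As long as some member of $\mathcal L$ has a neighbor that
lies in the $\Aut(X,Z)$-orbit of no member, we append this neighbor. This is
effective by Steps 2 and 3. The appended classes lie in different orbits, and
their $\Delta$-fold multiples belong to $\N(X)$ and have size $\le\Delta^2c$.
By (F) the process stops.

We assert that the pairs are isomorphic if and only if there is an isomorphism
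$\psi:(X,Z)\to(Y,W)$ with $\psi^*B\in\mathcal L$. By Step 2 the latter can be
decided, so the assertion proves (a).

Suppose $\phi:(X,Z)\to(Y,W)$ is an isomorphism. Then $\phi^*B$ is ample of size
$\le d$. Theorem \ref{chain} yields a chain
$$
A=A_0,\ A_1,\ \dots,\ A_m=\phi^*B
$$
in $\N(X)$ in which each class is a neighbor of the preceding one. We show by
induction that the orbit of every $A_j$ meets $\mathcal L$. Assume
$g^*A_{j-1}\in\mathcal L$ with $g\in\Aut(X,Z)$. The class $g^*A_j$ lies in
$\N(X)\subset\Lambda$, and so it is a neighbor of $g^*A_{j-1}$. Since the
process has stopped, its orbit meets $\mathcal L$. For $j=m$ we obtain $g$ with
$(\phi\circ g)^*B\in\mathcal L$, as required.
\medskip

\noindent\emph{Step 5.} Let $S$ and $S'$ be normal surfaces. We find their
minimal resolutions $X$ and $Y$ by search; minimality means that the canonical
class is nonnegative on the contracted curves. Let $Z$ and $W$ be the reduced
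exceptional divisors. The minimal resolution is unique, and a birational
morphism onto a normal surface is determined by the curves it contracts. Hence
$S\cong S'$ if and only if $(X,Z)\cong(Y,W)$, and it is enough to prove (b) for
pairs.

Let $A$ and $B$ be hyperplane sections. We run two searches simultaneously. The
first looks for $t(X)$ divisors on $X$ with nonzero Gram determinant. If it
succeeds, then $\rho(X)=t(X)$, and we apply (a). The second looks for $m>0$ such
that $|mK_X-A|\ne\emptyset$. If it succeeds, then every isomorphism
$\phi:X\to Y$ satisfies
$$
0<A\cdot\phi^*B\le mK_X\cdot\phi^*B=mK_Y\cdot B,
$$
and we apply Step 2 to finitely many values of $e$.

The second search succeeds if $X$ is of general type. The first succeeds if $X$
satisfies the Tate conjecture, and by Remark \ref{tate} this includes all
surfaces of Kodaira dimension at most $0$.
\end{proof}

\section{Chains of polarizations}

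In this section $k$ is an arbitrary perfect field, unless stated otherwise.

\begin{theorem}\label{chain}
There is a computable function $c(r,\Delta,d)$ of three positive integers with
the following property. Let $(X,Z)$ be a pair such that $\N(X)$ has rank $r$ and
discriminant of absolute value $\le\Delta$, and such that $|K^2|,|Z^2|\le d$.
Let $A,B\in\N(X)$ be ample classes of size $\le d$. Then there are ample classes
$$
A=A_0,\ A_1,\ \dots,\ A_m=B
$$
in $\N(X)$, all of size $\le c(r,\Delta,d)$, with
$A_{j-1}\cdot A_j\le c(r,\Delta,d)$ for $j=1,\dots,m$.
\end{theorem}

The point is that the constant does not depend on $A\cdot B$.

We first record a consequence for automorphism groups. The group of components
$\Aut(X)/\Aut^0(X)$ of a smooth surface need not be finitely generated. Examples
were given by Dinh and Oguiso \cite{DO} over $\CC$, and by Oguiso \cite{Og} in
odd characteristic. Oguiso also proved finite generation for surfaces birational
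to a K3 surface over $\overline\FF_p$, $p$ odd. Theorem \ref{chain} gives this
for all surfaces.

\begin{corollary}\label{fg}
For every smooth surface $X$ over $\overline\FF_p$ the group
$\Aut(X)/\Aut^0(X)$ is finitely generated.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{fg}]
Take $Z=0$, fix an ample class $A$, and choose $d$ and $c$ accordingly. Consider
the graph whose vertices are the ample classes of size $\le c$ in $\N(X)$, two
of them being adjacent if their product is $\le c$. By Theorem \ref{chain} the
connected component of $A$ contains the orbit of $A$, and so it is stable under
$\Aut(X)$. The subgroup $\Aut^0(X)$ acts trivially.

By Steps 3 and 1 in the proof of Theorem \ref{main} the graph is locally finite
and has finitely many orbits of vertices. The automorphisms fixing a vertex form
a group scheme of finite type, because their graphs have the same Hilbert
polynomial. So the stabilizers in $\Aut(X)/\Aut^0(X)$ are finite. A group that
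acts in this way on a connected graph is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
The space $\N(X)\otimes\RR$ is a subspace of $V=\N(X_{\bar k})\otimes\RR$. By a
\emph{curve} we mean an integral curve on $X_{\bar k}$. Put
$$
\HH=\{x\in\N(X)\otimes\RR\mid x^2=1,\ x\cdot A>0\}.
$$
This is a hyperbolic space, in which the distance $\delta$ of $x$ and $y$ is
given by $\cosh\delta=x\cdot y$. Every $x\in\HH$ defines a Euclidean norm on $V$
by
$$
|v|_x^2=2(v\cdot x)^2-v^2 .
$$
It arises from the intersection form by changing the sign on $x^\perp$.
Therefore
\begin{equation}\label{cs}
|v\cdot w|\le|v|_x|w|_x,
\end{equation}
and the covolume of $\N(X)$ for this norm is at most $\sqrt\Delta$. The
hyperbolic translation taking $x$ to $y$ is symmetric with respect to
$|\cdot|_x$, and its eigenvalues are among $e^\delta$, $e^{-\delta}$ and $1$.
Hence
\begin{equation}\label{move}
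|v|_y\le e^\delta|v|_x\le2(x\cdot y)\,|v|_x .
\end{equation}
\smallskip

\noindent\emph{Step 1.} Let $x\in\HH$ and let $R$ be a curve. Then
\begin{equation}\label{adj}
R\cdot x=0\quad\Longrightarrow\quad|R|_x\le|K|_x+2 .
\end{equation}
In fact, the adjunction formula and \eqref{cs} give
$$
|R|_x^2=-R^2\le2+K\cdot R\le2+|K|_x|R|_x .
$$

Now set
$$
\Omega=\{x\in\HH\mid x\text{ is nef},\ |K\cdot x|\le d,\ |Z\cdot x|\le d\}.
$$
At every point of $\HH$ at which the last two inequalities hold we have
$|K|_x,|Z|_x\le\sqrt{2d^2+d}\le2d$. The points $a=A/\sqrt{A^2}$ and
$b=B/\sqrt{B^2}$ lie in $\Omega$. So does the geodesic segment $[a,b]$, since
its points have the form $\alpha a+\beta b$ with $\alpha,\beta\ge0$ and
$\alpha+\beta\le1$.
\medskip

\noindent\emph{Step 2.} Put $\epsilon=1/(2d+3)$. We call $x\in\HH$ \emph{thick}
if $|v|_x\ge\epsilon$ for all nonzero $v\in\N(X)$.

If $v,w\in\N(X)$ have norm $\le\epsilon$ at $x$, then the integers $v^2$, $w^2$
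and $v\cdot w$ vanish by \eqref{cs}. By the Hodge index theorem $v$ and $w$ are
then proportional. Let $f$ run through the primitive elements of $\N(X)$ with
$f^2=0$ and $f\cdot A>0$. For these, $|f|_x=\sqrt2\,f\cdot x$. It follows that
the points which are not thick form the union of the horoballs
$$
U_f=\{x\in\HH\mid \sqrt2\,f\cdot x<\epsilon\},
$$
that the closures of the $U_f$ are pairwise disjoint, and that their boundary
points are thick.

The points $a$ and $b$ are thick, because $f\cdot A$ and $f\cdot B$ are positive
integers and $\sqrt{2/d}>\epsilon$. If $U_f$ meets $[a,b]$, then
$|f|_a\le2(a\cdot b)\epsilon$ by \eqref{move}. So this happens for only finitely
many $f$. Since horoballs are convex, each intersection is an open subsegment.
\medskip

\noindent\emph{Step 3.} We show that $a$ and $b$ are joined by a continuous path
of thick points in $\Omega$.

It is enough to join the endpoints $x_0$ and $x_1$ of a subsegment
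$[a,b]\cap U_f$ by such a path. They satisfy
$f\cdot x_0=f\cdot x_1=\epsilon/\sqrt2$. For $t\in[0,1]$ put
$$
x_t=(1-t)x_0+tx_1-\frac{t(1-t)(x_0\cdot x_1-1)}{f\cdot x_0}\,f .
$$
Then $x_t^2=1$ and $f\cdot x_t=f\cdot x_0$. So $x_t$ lies on the boundary of
$U_f$ and is thick. Observe that
\begin{equation}\label{aff}
v\cdot f=0\quad\Longrightarrow\quad
v\cdot x_t=(1-t)\,v\cdot x_0+t\,v\cdot x_1 .
\end{equation}

By \eqref{cs}, applied at $x_0$, the integers $K\cdot f$ and $Z\cdot f$ have
absolute value at most $2d\epsilon<1$. So they vanish, and \eqref{aff} gives
$|K\cdot x_t|\le d$ and $|Z\cdot x_t|\le d$ for all $t$.

It remains to see that $x_t$ is nef. Suppose $R\cdot x_t<0$ for some curve $R$.
As $R\cdot x_0\ge0$, there is $s\in[0,t]$ with $R\cdot x_s=0$. By \eqref{adj} we
have $|R|_{x_s}\le2d+2$, and therefore
$$
|R\cdot f|\le|R|_{x_s}|f|_{x_s}\le(2d+2)\epsilon<1 .
$$
Thus $R\cdot f=0$. Since $x_0$ and $x_1$ are nef, \eqref{aff} yields
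$R\cdot x_t\ge0$, a contradiction.
\medskip

\noindent\emph{Step 4.} We define the integers
\begin{align*}
\lambda&=r^r\Delta\,(2d+3)^r,&
\mu&=4(8d+2),\\
\nu&=r\lambda\cdot r!\,(\lambda\mu)^r,&
\theta&=(1+r\lambda\mu)\nu+r\lambda,
\end{align*}
and prove the
\medskip

\noindent\textbf{Claim.} For every thick $x\in\Omega$ there is an ample class
$P\in\N(X)$ with $|P|_x\le11\theta$.
\medskip

By Minkowski's second theorem the product of the successive minima of $\N(X)$
for $|\cdot|_x$ is at most $r^{r/2}\sqrt\Delta$. Each of them is at least
$\epsilon$. So there are linearly independent $e_1,\dots,e_r\in\N(X)$ with
$|e_i|_x\le\lambda$.

Call a curve $R$ \emph{short} if $|R|_x\le\mu$. Suppose that $y\in\HH$,
$x\cdot y\le2$ and $R\cdot y\le0$. Then $R$ is short. Indeed, since $x$ is nef,
there is $z\in[x,y]$ with $R\cdot z=0$. We have $x\cdot z\le2$, so
\eqref{move} gives $|K|_z\le8d$. Then \eqref{adj} gives $|R|_z\le8d+2$, and
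\eqref{move} gives $|R|_x\le\mu$. By the Nakai--Moishezon criterion a class
$P\in\N(X)$ is therefore ample as soon as
\begin{equation}\label{amp}
P^2>0,\quad 0<P\cdot x\le2\sqrt{P^2},\quad
P\cdot R>0\ \text{ for all short }R .
\end{equation}

Consider the inequalities
$$
\sum_{i=1}^r(R\cdot e_i)\,w_i\ge1,\qquad R\text{ short},
$$
in the real unknowns $w_i$. Their coefficients are integers of absolute value at
most $\lambda\mu$, and the coordinates of $A$ form a solution. By Lemma
\ref{cramer} below there is a solution with $|w_i|\le r!\,(\lambda\mu)^r$. The
vector $w=\sum w_ie_i$ satisfies $|w|_x\le\nu$, and $w\cdot R\ge1$ for all short
$R$.

By rounding coordinates we find $P\in\ZZ e_1+\dots+\ZZ e_r$ of the form
$$
P=10\theta\,x+(1+r\lambda\mu)\,w+u,\qquad|u|_x\le r\lambda .
$$
For a short curve $R$ we have $x\cdot R\ge0$ and $|u\cdot R|\le r\lambda\mu$, so
that $P\cdot R\ge1$. Furthermore $P=10\theta x+v$ with $|v|_x\le\theta$. This
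implies
$$
9\theta\le P\cdot x\le11\theta,\qquad P^2\ge79\theta^2,\qquad|P|_x\le11\theta .
$$
Hence \eqref{amp} holds, and the claim is proved.
\medskip

\noindent\emph{Step 5.} On the path of Step 3 choose points
$a=y_0,y_1,\dots,y_m=b$, $m\ge1$, with $y_{j-1}\cdot y_j\le2$. By Step 4 there
are ample classes $A_j\in\N(X)$ with $|A_j|_{y_j}\le11\theta$. We can take
$A_0=A$ and $A_m=B$, because $|A|_a,|B|_b\le\sqrt d\le\theta$. By \eqref{cs} the
size of $A_j$ is at most $\max(121\theta^2,22d\theta)=121\theta^2$. By
\eqref{cs} and \eqref{move} we have $A_{j-1}\cdot A_j\le484\theta^2$. So
$c(r,\Delta,d)=484\theta^2$ has the required property.
\end{proof}

\begin{lemma}\label{cramer}
Assume a system of inequalities $\sum_{i=1}^ra_{ji}w_i\ge1$ has integral
coefficients of absolute value at most $h$, $h\ge1$. If it has a real solution,
then it has one with $|w_i|\le r!\,h^r$ for all $i$.
\end{lemma}

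\begin{proof}
There are only finitely many different inequalities, so the solutions form a
nonempty polyhedron. A minimal face of it is an affine subspace, obtained by
turning $s\le r$ linearly independent inequalities into equations. Choose a
nonzero $s\times s$ minor of these equations, set the other unknowns equal to
$0$, and apply Cramer's rule.
\end{proof}

\section{Genus one curves and minimal surfaces}

Theorem \ref{main}(b) leaves a condition in Kodaira dimension $1$. For pairs
over finite fields its removal is equivalent to a classical Diophantine
question. Below, a genus one curve is smooth, projective and geometrically
integral.

\begin{theorem}\label{genus}
The following are equivalent:
\begin{itemize}
\item[(a)] there is an algorithm that decides whether two arbitrary pairs over a
finite field are isomorphic;
\item[(b)] there is an algorithm that decides whether a genus one curve over a
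global function field has a rational point.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\implies$(b). Let $C$ be a genus one curve over $E=k(T)$, where $T$ is a
smooth projective geometrically integral curve over the finite field $k$. Let
$J$ be the Jacobian of $C$. By search we find $J$ and the minimal regular models
$X\to T$ and $Y\to T$ of $C$ and $J$. They are smooth surfaces over $k$.

Choose nonconstant generators $h_i$ of $E$ over $k$. Let $\mathfrak d$ be an
effective divisor on $T$ whose multiplicities are pairwise different and whose
support contains the zeros and poles of all $h_i$ and $h_i+1$. An automorphism
$\sigma$ of $T$ that preserves $\mathfrak d$ multiplies both $h_i$ and $h_i+1$
by constants. This forces $\sigma^*h_i=h_i$, and so $\sigma$ is the identity.

Let $Z$ and $W$ be the pull-backs of $\mathfrak d$ to $X$ and $Y$. The two
fibrations are defined by large multiples of $Z$ and $W$. Hence an isomorphism
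$(X,Z)\to(Y,W)$ covers an automorphism of $T$ that preserves $\mathfrak d$. It
is thus an isomorphism over $T$, and $C\cong J$ over $E$. Conversely, if
$C\cong J$, then the pairs are isomorphic by the uniqueness of minimal models.
Finally, $C\cong J$ if and only if $C(E)\ne\emptyset$.

(b)$\implies$(a). To the two searches in Step 5 of the proof of Theorem
\ref{main} we add a third. It looks for a morphism from $X$ onto a smooth curve
$T$ whose generic fiber $C$ is a genus one curve over $E=k(T)$. One of the three
searches succeeds. In fact, in Kodaira dimension $1$ the Iitaka fibration is
defined over $k$ and is elliptic or quasi-elliptic, and in the latter case
Remark \ref{tate} applies.

Suppose the third search succeeds. By Theorem \ref{main}(a) it is enough to
compute $\rho(X)$. Let $J$ be the Jacobian of $C$. The restriction
$\Pic(X)\to\Pic(C)$ is surjective, its kernel is generated by the components of
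the fibers, and $J(E)/\Pic^0(C)$ is a torsion group. This gives the Shioda--Tate
formula
$$
\rho(X)=2+\sum_{s}(m_s-1)+\rank J(E),
$$
where $m_s$ is the number of irreducible components of the fiber over the closed
point $s\in T$. The numbers $m_s$ are computable.

For the rank we use the classical descent with a prime $\ell$ different from the
characteristic; see \cite[X.4]{Si}, whose procedure applies to $E$ for such
$\ell$. The classes in $H^1(E,J[\ell])$ that are unramified outside the places
of bad reduction form a finite group containing $J(E)/\ell J(E)$. These classes
can be listed together with the associated genus one curves, and a class comes
from $J(E)$ if and only if its curve has a rational point. So (b) gives us the
order of $J(E)/\ell J(E)$. Dividing it by the order of $J(E)[\ell]$ we obtain
$\ell^{\rank J(E)}$.
\end{proof}

The ground field entered Section 2 only through property (F) and the computation
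of the Picard number. Over $\overline\QQ$ we can verify (F) for minimal
surfaces. Here the Tate conjecture for $X$ means that the classes in
$H^2(X,\QQ_\ell(1))$ fixed by an open subgroup of the Galois group of a number
field of definition are spanned by divisors.

\begin{theorem}\label{qbar}
Over $\overline\QQ$ there are algorithms that decide
\begin{itemize}
\item[(a)] whether two minimal smooth surfaces $X$ and $Y$ are isomorphic,
\item[(b)] whether two smooth surfaces $X$ and $Y$ are birational.
\end{itemize}
Their answers are always correct, and they terminate if $X$ has Kodaira
dimension different from $1$ or satisfies the Tate conjecture.
\end{theorem}

\begin{proof}
(a) Poonen, Testa and van Luijk \cite{PTL} give an algorithm for $\rho(X)$ which
terminates if $X$ satisfies the Tate conjecture. The conjecture holds in Kodaira
dimension $\le0$: see \cite{Fa} for abelian and \cite{An} for K3 surfaces, while
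$\rho=b_2$ in the other cases. We substitute this algorithm for the first search
in Step 5 of the proof of Theorem \ref{main}. Steps 2--4 remain valid. So we
only need to check (F) for $Z=0$ and $X$ minimal and not of general type.

If the Kodaira dimension is $-\infty$, then $X=\PP^2$ or $\N(X)$ has a basis
$S,F$ with $S\cdot F=1$ and $F^2=0$. In the second case
$(\alpha S+\beta F)^2=\alpha(\alpha S^2+2\beta)$. In both cases there are only
finitely many classes of given positive square.

If the Kodaira dimension is $0$, then there is a rational polyhedral cone $\Pi$
of nef classes whose translates under $\Aut(X)$ cover the ample cone
(\cite[Theorem 2.1]{Ka}; see also \cite{St,To}). This is proved over $\CC$, but
passing to $\CC$ changes neither $\N(X)$ nor the image of $\Aut(X)$ in its
orthogonal group. Let $g_1,\dots,g_s$ be nonzero generators of the monoid
$\Pi\cap\N(X)$, and let $A=\sum n_ig_i$, $n_i\ge0$, be ample. The Hodge index
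theorem gives $A\cdot g_i\ge1$. So $\sum n_i\le A^2$, and (F) follows.

Suppose the Kodaira dimension is $1$. Let $F$ be the fiber class and $C$ the
generic fiber of the elliptic fibration. Since $K$ is a positive multiple of
$F$, the number $n=A\cdot F$ is bounded on ample classes $A$ of bounded size,
and we may fix it. Let $N'\subset\N(X)$ be the subgroup generated by the
components of the fibers. A divisor $D$ with $D\cdot F=0$ defines a translation
$\tau$ of $C$, and $\tau$ extends to an automorphism of the minimal surface $X$.
On $C$ the divisors $\tau_*A$ and $A+nD$ are linearly equivalent, so
$\tau_*A\in A+nD+N'$. Up to automorphisms $A$ therefore lies in one of finitely
many cosets of $N'$.

For each component $\Theta$ of a reducible fiber we have $0<A\cdot\Theta\le n$.
By Zariski's lemma two classes in the same coset that have the same intersection
numbers with all $\Theta$ differ by $\beta F$, $\beta\in\QQ$. Their squares then
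differ by $2\beta n$. Hence each coset contains only finitely many ample classes
of bounded size.

(b) Every smooth surface is birational either to a smooth surface on which some
pluricanonical system has no base points, or to $\PP^1\times T$ for a smooth
curve $T$. We find such models of $X$ and $Y$ by search. They are minimal, and
two surfaces of this kind are birational only if they are isomorphic. The
Kodaira dimension and the Tate conjecture are birationally invariant, so (a)
applies.
\end{proof}

\begin{remark}
We make no claim about non-minimal surfaces over $\overline\QQ$. Theorem
\ref{chain} holds for them, and the procedure of Step 4 in Section 2 gives the
correct answer whenever it stops. But the counting argument for (F) needs a
finite field.
\end{remark}

\end{document}
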